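# A maximum principle proof of the small-resistance limit for imperfect interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukushima, Ji and Kang proved existence, regularity, convergence and an asymptotic expansion for the field around perfect conductors with small interface resistance $\gamma$. We give a short proof of both of their main theorems, in the full range of exponents. One test function bounds the solution and the unknown conductor potentials together, uniformly in $\gamma$. The expansion then follows from classical estimates for the Neumann problem. A short additional argument shows that the convergence loses no derivative, which answers the question at the end of their paper.

## 1. Introduction

### The problem

Let $D\subset\mathbb R^d$, $d\ge2$, be a bounded open set with Lipschitz boundary $\Gamma$, components $D_1,\dots,D_N$ and outward normal $\nu$. Put $\Gamma_j=\partial D_j$ and $\Omega=\mathbb R^d\setminus\overline D$. The set $\Omega$ need not be connected. Fix any open ball $U\supset\overline D$ and put $G=U\cap\Omega$.

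All functions are real valued. We write $u_+$ and $u_-$ for the traces from $\Omega$ and $D$, $[u]=u_+-u_-$ for the jump, and $\partial_\nu u$ for the normal derivative from $\Omega$.

Given $h$ harmonic in $\mathbb R^d$ and $\gamma\ge0$, we seek $u=u^\gamma$ such that

$$
\begin{cases}
\Delta u=0\text{ in }\Omega,\qquad u\text{ is constant on each }D_j,\\
[u]=\gamma\,\partial_\nu u\text{ on }\Gamma,\qquad \int_{\Gamma_j}\partial_\nu u=0\quad(1\le j\le N),\\
u-h=O(|x|^{1-d})\text{ as }|x|\to\infty .
\end{cases}\tag{1}
$$

Solutions are required to be $H^1$ on bounded parts of $\Omega$. As usual, $\partial_\nu u\in H^{-1/2}(\Gamma)$ is defined by $\langle\partial_\nu u,\phi_+\rangle=-\int_\Omega\nabla u\cdot\nabla\phi$ for $\phi\in H^1(\Omega)$ of bounded support.

Let $H^{s,p}$ and $B^{s,p}_q$ be the Bessel potential and Besov spaces, with $B^{s,p}=B^{s,p}_p$. We use two abbreviations:

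- $X_p$ is $B_2^{1+1/p,p}(G)$ for $1<p\le2$, and $H^{1+1/p,p}(G)$ for $2\le p<\infty$.
- $Y^t$ is any one of the spaces $B^{t+1/p,p}(G)$, $1\le p\le\infty$, or $H^{t+1/p,p}(G)$, $1<p<\infty$.

For $d\ge3$, let $\epsilon_*=\epsilon_*(D)\in(0,1]$ be the exponent from the classical theory of layer potentials, recalled in Section 3. It equals $1$ if $\Gamma$ is $C^1$. Put $p_*=2/(1-\epsilon_*)\in(2,\infty]$.

The following two theorems contain Theorems 1.1 and 1.2 of Fukushima, Ji and Kang [FJK].

**Theorem A.** *Let $\Gamma$ be Lipschitz.*

*(a) For each $\gamma\ge0$, problem (1) has a unique solution $u^\gamma$.*

*(b) If $d\ge3$, then $u^\gamma\in X_p$ for all $1<p<p_*$.*

*(c) As $\gamma\to0$, $u^\gamma\to u^0$ in $H^1(G)$, in $B_2^{1/p,p}(G)$ for $1<p\le2$, and in $H^{1/p,p}(G)$ for $2\le p<\infty$.*

Since $X_2\subset H^1(G)$, part (a) includes uniqueness in the class of part (b).

**Theorem B.** *Let $\Gamma$ be $C^{k,\theta}$, with $k\ge1$ and $0<\theta\le1$.*

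*(i) $u^\gamma\in Y^s$ for $1<s<k+\theta$.*

*(ii) There are unique harmonic functions $v_0=u^0,v_1,\dots,v_{k-1}$ in $\Omega$ such that, for all $k<s<k+\theta$, we have $v_l\in Y^{s-l}$ and*

$$
\Big\|u^\gamma-\sum_{l=0}^K\gamma^lv_l\Big\|_{Y^{s-1-K}}=o(\gamma^K)\qquad(\gamma\to0,\quad 0\le K\le k-1).
$$

### Previous work

The only previous proof that I know is that of [FJK]. It reduces (1) to a boundary equation involving $I+\gamma\Lambda$, where $\Lambda$ is the exterior Dirichlet-to-Neumann map. It then uses:

- invertibility of $I+\gamma\Lambda$ on a scale of Besov spaces;
- a Beurling–Deny criterion and semigroup theory, for a uniform resolvent bound in $L^p$;
- positivity and an expansion of a resistive capacitance matrix, for the constants $u|_{D_j}$;
- the pseudodifferential resolvent estimates of [ES], commutator estimates, and a smoothing theorem for the Neumann–Poincaré operator, for higher norms.

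Several related results are known. Dong, Yang and Zhu [DYZ1] give the variational formulation in a bounded domain. Dong, Li and Zhao [DLZ] prove weak $H^1$ convergence in that setting. They also prove, by Campanato's method, a local $C^{1,\alpha}$ estimate for Robin problems that is uniform in $\gamma$, and remark that it has higher-order analogues. Shi, Sun and Zhang [SSZ] prove a uniform $C^{2,\alpha}$ Robin estimate on $C^{3,\alpha}$ domains using Fourier multipliers.

### What is new

The main contribution is the proof in Sections 2–4. It uses none of the four ingredients listed above and no uniform Schauder estimate for Robin problems. It rests on two observations.

1. A truncation that is flat near each unknown conductor potential gives a maximum principle with constant $2N$, for every $\gamma\ge0$ (Lemma 1).
2. The rescaled remainders $r_K$ of the expansion satisfy $\partial_\nu r_{K-1}=[r_K]$. Each remainder is therefore controlled by the next one, with a gain of one derivative, through the ordinary Neumann problem.

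Beyond textbook facts, we quote only the classical results (L1), (L2), (D), (N), (N$_0$) and (W) stated below. None of them involves $\gamma$, a Robin condition or unknown constants.

The proof also gives more. In [FJK], Theorem A(c) is stated for $d\ge3$ and $p<p_*$, without convergence in $H^1$. Section 4 of [FJK] asks whether $u^\gamma\to u^0$ in $Y^s$ rather than only in $Y^{s-1}$, and suggests that this may fail. It holds, at every order of the expansion.

**Theorem C.** *Let $\Gamma$ be $C^{k,\alpha}$, with $k\ge1$ and $0<\alpha<1$. For $0\le K\le k-1$, $0\le\lambda\le1$ and $0<\gamma\le1$,*

$$
\Big\|u^\gamma-\sum_{l=0}^K\gamma^lv_l\Big\|_{C^{k-K+\alpha-\lambda}(\overline G)}\le C\gamma^{K+\lambda}.\tag{2}
$$

*Consequently, Theorem B(ii) holds with $Y^{s-K}$ in place of $Y^{s-1-K}$.*

For example, $\|\nabla u^\gamma-\nabla u^0\|_{L^\infty(G)}\le C\gamma^\alpha$ when $\Gamma$ is $C^{1,\alpha}$, whereas [FJK] needs a $C^{2,\theta}$ boundary for uniform convergence of the gradient. Theorem C is close in content to the uniform estimates of [DLZ, SSZ], and I claim no priority for such estimates. Its proof, in Section 5, is not needed for Theorems A and B.

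Some of the ideas are borrowed. Testing with truncations is Stampacchia's method, and Lemma 1 is a continuum analogue of the "no-gain" property of resistor networks. The recursion for $v_l$ is the usual one in Robin-to-Dirichlet limits; see for example [CCH]. The bootstrap at fixed $\gamma$ in Section 4 is standard; compare [DYZ2, Section 2].

**Notation.** We write $\|w\|_0=\|w\|_{L^\infty(\mathbb R^d)}$ and $|f|_0=\|f\|_{L^\infty(\Gamma)}$. Constants $C$ are independent of $\gamma\in(0,1]$.

## 2. The maximum principle

Let $V$ be the space of functions $\phi$ that are constant on each $D_j$, are $H^1$ on bounded parts of $\Omega$, and satisfy

$$
\|\phi\|_V^2:=\int_\Omega|\nabla\phi|^2+\int_\Gamma[\phi]^2<\infty .
$$

On a ball $B\supset U$, a function with zero gradient off $\Gamma$ and zero jump is constant. The usual compactness proof of Poincaré's inequality therefore gives

$$
\|\phi\|_{H^1(B\setminus\Gamma)}\le C_B\|\phi\|_V\qquad\text{for }\phi\in V_0:=\Big\{\phi\in V:\int_{\partial U}\phi=0\Big\}.\tag{3}
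$$

In particular, $V_0$ is a Hilbert space.

Let $\mathcal H$ consist of those $w\in V$ that are harmonic in $\Omega$, have zero flux through each $\Gamma_j$, and are $O(|x|^{1-d})$ at infinity. The means of such a $w$ over $\partial U$ and all larger concentric spheres are equal, because the total flux vanishes. They also tend to zero, so $\mathcal H\subset V_0$.

If $w\in\mathcal H$, and $\phi\in V$ is bounded near infinity, then

$$
\int_\Omega\nabla w\cdot\nabla\phi+\langle\partial_\nu w,[\phi]\rangle=0.\tag{4}
$$

This is Green's formula. There is no term at infinity because $\nabla w=O(|x|^{-d})$, and $\phi_+$ may be replaced by $[\phi]$ because the fluxes vanish.

**Lemma 1.** *Let $\gamma\ge0$ and $f\in L^\infty(\Gamma)$. If $\gamma=0$, assume also that $f\in H^{1/2}(\Gamma)$. There is a unique $w=:T_\gamma f\in\mathcal H$ with*

$$
[w]-\gamma\,\partial_\nu w=f,\tag{5}
$$

*and it satisfies*

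$$
\|T_\gamma f\|_0\le2N|f|_0.\tag{6}
$$

*Proof. The bound.* Let $w\in\mathcal H$ satisfy (5), and let $c_j$ be its value on $D_j$. Put

$$
I=\bigcup_{j=1}^N\big[c_j-|f|_0,\ c_j+|f|_0\big],\qquad \Phi(t)=\int_0^t1_{\mathbb R\setminus I}(\tau)\,d\tau,\qquad\phi=\Phi(w).
$$

The function $\Phi$ is piecewise linear with slopes $0$ and $1$. Hence $\phi\in V$, $\phi\to0$ at infinity, and $\nabla w\cdot\nabla\phi=|\nabla\phi|^2$ almost everywhere. Since $\Phi$ is constant on each of the $N$ intervals, $\Phi(w_-)=\Phi(w_-+f)$. Thus

$$
[\phi]=\Phi(w_+)-\Phi(w_-+f),\qquad\text{while}\qquad \gamma\,\partial_\nu w=w_+-(w_-+f).
$$

If $\gamma=0$, this gives $[\phi]=0$. If $\gamma>0$, then $\partial_\nu w\in L^2(\Gamma)$ and $\gamma\,\partial_\nu w\,[\phi]\ge[\phi]^2$, because $\Phi$ is nondecreasing and $1$-Lipschitz.

In both cases (4) forces $\|\phi\|_V=0$. So $\phi$ is constant, and hence zero. Therefore

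$$
|w|=|w-\Phi(w)|\le|I|\le2N|f|_0 .
$$

This proves (6). Taking $f=0$ proves uniqueness.

*Existence.* If $\gamma>0$, let $w$ minimize

$$
\int_\Omega|\nabla w|^2+\gamma^{-1}\int_\Gamma([w]-f)^2
$$

over $V_0$. If $\gamma=0$, let $w$ minimize $\int_\Omega|\nabla w|^2$ over the closed affine subspace $\{w\in V_0:[w]=f\}$, which is nonempty by the trace theorem. Both functionals are continuous, convex and coercive on these sets, so a minimizer exists. Adding a constant changes neither the gradient nor the jump, so variations may be taken in $V$.

Variations in $C_c^\infty(\Omega)$ show that $w$ is harmonic. A variation in $C_c^\infty(\mathbb R^d)$ equal to $1$ near $\overline D_j$ and to $0$ near the other components shows that the flux through $\Gamma_j$ vanishes. For $\gamma>0$, variations of bounded support that vanish in $D$ give (5).

Finally, expand $w$ in spherical harmonics outside $U$. There are no harmonic polynomials of positive degree, since $\nabla w\in L^2$. There is no multiple of the fundamental solution, since the total flux vanishes. There is no constant term, since $w\in V_0$. Thus $w=O(|x|^{1-d})$, and $w\in\mathcal H$. ∎

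## 3. Proof of Theorem A

### Part (a)

The function $h$ has zero flux through each $\Gamma_j$. So (1) is equivalent to

$$
u^\gamma=h1_\Omega+w^\gamma,\qquad w^\gamma=T_\gamma(\gamma\,\partial_\nu h-h).\tag{7}
$$

Lemma 1 gives existence and uniqueness. It also gives $\|w^\gamma\|_0\le C$ for $0\le\gamma\le1$.

### Part (c)

Let $0<\gamma\le1$ and $e=u^\gamma-u^0\in\mathcal H$. Then $\partial_\nu e=\gamma^{-1}[e]-\partial_\nu u^0$, so (4) with $w=\phi=e$ gives

$$
\int_\Omega|\nabla e|^2+\gamma^{-1}\int_\Gamma[e]^2=\langle\partial_\nu u^0,[e]\rangle .
$$

The left side is at least $\|e\|_V^2$. The right side is at most $C\|e\|_V$, by (3) and the trace theorem. Hence both sides are bounded, and $[e]$ is bounded in $H^{1/2}(\Gamma)$ and tends to zero in $L^2(\Gamma)$. It follows that $[e]\to0$ weakly in $H^{1/2}(\Gamma)$. The right side therefore tends to zero, and $e\to0$ in $H^1(G)$ by (3).

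For $1<p\le2$, use the embeddings $H^1(G)\subset H^{1,p}(G)\subset B_2^{1/p,p}(G)$.

For $2\le p<\infty$, the bound $\|e\|_0\le C$ gives

$$
\int_G|e|^p+\iint_{G\times G}\frac{|e(x)-e(y)|^p}{|x-y|^{d+3/2}}\,dx\,dy
\le C\|e\|_{H^{3/4}(G)}^2\longrightarrow0 .
$$

The left side is the $p$-th power of an equivalent norm on $B^{3/(2p),p}(G)$, and this space embeds in $H^{1/p,p}(G)$.

### Part (b)

For $\gamma>0$, (5) and (6) show that $\partial_\nu w^\gamma$ is bounded. For $\gamma=0$, the trace $w^0_+$ is Lipschitz. So (b) is just the classical regularity of the Neumann and Dirichlet problems. We give the deduction in order to check that the exponent is the same as in [FJK].

Let $d\ge3$ and let $\mathcal E$ be the decaying solution of $\Delta\mathcal E=\delta_0$. Let $\mathcal S$ and $\mathcal D$ be the layer potentials on $\Gamma$ with kernels $\mathcal E(x-y)$ and $\partial_{\nu_y}\mathcal E(x-y)$. Define $\mathcal K$ by $(\mathcal Dg)_+=(-\frac12+\mathcal K)g$. We use two classical facts.

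**(L1)** For $1<p<\infty$, $\mathcal S$ maps $L^p(\Gamma)$ into $X_p$, and $\mathcal D$ maps $H^{1,p}(\Gamma)$ into $X_p$ [MT, Sections 7–8].

**(L2)** The map $\mathcal S:H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)$ is invertible, and $\frac12+\mathcal K$ is Fredholm of index zero on $H^{1/2}(\Gamma)$. There is $\epsilon_*\in(0,1]$ such that, for $1<p<2/(1-\epsilon_*)$, the map $\mathcal S:L^p(\Gamma)\to H^{1,p}(\Gamma)$ is invertible and $\frac12+\mathcal K$ is Fredholm of index zero on $H^{1,p}(\Gamma)$. If $\Gamma$ is $C^1$, one can take $\epsilon_*=1$ [FJR, V, DK, M, FMM].

The number $\epsilon_*$ of [FJK] is introduced with these properties, quoted from the same literature. Our argument applies to any number that has them.

Fix $2\le p<p_*$ and put $w=w^\gamma$. Green's representation formula and its trace read

$$
w=\mathcal S(\partial_\nu w)-\mathcal D(w_+)\ \text{ in }\Omega,\qquad(\tfrac12+\mathcal K)w_+=\mathcal S(\partial_\nu w)\ \text{ on }\Gamma.\tag{8}
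$$

If $\gamma=0$, then $w_+\in H^{1,p}$, and (8) and (L2) give $\partial_\nu w\in L^p$.

If $\gamma>0$, then $\partial_\nu w\in L^p$, so $(\frac12+\mathcal K)w_+\in H^{1,p}$. This implies $w_+\in H^{1,p}$, by the following standard argument. Put $A=\frac12+\mathcal K$, $E=H^{1/2}(\Gamma)$ and $F=H^{1,p}(\Gamma)$. Since $F$ is dense in $E$, restriction embeds the annihilator $(AE)^\perp\subset E^*$ into $(AF)^\perp\subset F^*$. Both indices vanish, so

$$
\dim\ker A|_F\le\dim\ker A|_E=\dim(AE)^\perp\le\dim(AF)^\perp=\dim\ker A|_F .
$$

Thus the two kernels agree, and so do the two annihilators. Hence $Aw_+=Ag$ for some $g\in F$, and $w_+-g\in\ker A|_E\subset F$.

In both cases $\partial_\nu w\in L^q$ and $w_+\in H^{1,q}$ for all $1<q\le p$. By (8) and (L1), $w\in X_q$. Since $h$ is smooth and $p<p_*$ is arbitrary, (b) follows. ∎

## 4. Proof of Theorem B

Given $s<k+\theta$, choose $\alpha\in(0,\theta)$ with $s<k+\alpha$. Then $\Gamma$ is $C^{k,\alpha}$, and $\nu$ is $C^{k-1,\alpha}$.

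### Classical estimates

Write $C^t=C^{\lfloor t\rfloor,t-\lfloor t\rfloor}$. For $t>0$ put

$$
\|w\|_t=\|w\|_0+\|w\|_{C^t(\overline G)},\qquad|f|_t=\|f\|_{C^t(\Gamma)}.
$$

We have $|[w]|_t\le C\|w\|_t$ for $t\le k+\alpha$, and the usual interpolation inequality

$$
\|w\|_{(1-\lambda)a+\lambda b}\le C\|w\|_a^{1-\lambda}\|w\|_b^\lambda\qquad(a,b\ge0,\quad 0\le\lambda\le1).
$$

For $w\in\mathcal H$, integers $1\le m\le k$, and $0<\beta<1$, the regularity theory of the Dirichlet and Neumann problems gives

$$
\|w\|_{m+\alpha}\le C\big(|[w]|_{m+\alpha}+\|w\|_0\big),\tag{D}
$$

$$
\|w\|_{m+\alpha}\le C\big(|\partial_\nu w|_{m-1+\alpha}+\|w\|_0\big),\tag{N}
$$

$$
\|w\|_\beta\le C\big(|\partial_\nu w|_0+\|w\|_0\big).\tag{N$_0$}
$$

In each case the left side is finite whenever the right side is. Estimates (D) and (N) are Schauder's; see [GT, Chapter 6 and Section 8.11], [ADN] and [L, Chapters 4–5]. Estimate (N$_0$) follows from Morrey's embedding and the $W^{1,q}$ estimate, $1<q<\infty$, for the weak Neumann problem in a $C^1$ domain [S].

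These results are applied on the components of the bounded set $G$. The data on $\partial U$ are controlled by $\|w\|_0$ through interior estimates. Also, $w_+$ differs from $[w]$ by a locally constant function bounded by $\|w\|_0$.

The next lemma lets us work entirely in Hölder spaces.

**Lemma 2.** *Let $0<t<a$ with $a\notin\mathbb N$. If $w\in C^a(\overline G)$ is harmonic in $G$, then $\|w\|_{Y^t}\le C\|w\|_{C^a(\overline G)}$.*

*Proof.* Normalize $\|w\|_{C^a(\overline G)}=1$ and let $\delta=\operatorname{dist}(\cdot,\partial G)$. Apply the interior derivative estimates on the ball $B(x,\delta(x))$ to $\nabla^{\lfloor a\rfloor}w-\nabla^{\lfloor a\rfloor}w(x)$. This gives $|\nabla^iw|\le C_i\delta^{a-i}$ for $i>a$. The derivatives of lower order are bounded.

Choose a noninteger $\sigma\in(t+1/p,\,a+1/p)$ and put $n=\lfloor\sigma\rfloor$. For harmonic functions on a bounded Lipschitz domain and $1\le p\le\infty$, [JK, Theorem 4.1] gives

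$$
\|w\|_{B^{\sigma,p}(G)}\le C\Big\|\delta^{n+1-\sigma}|\nabla^{n+1}w|+\sum_{i\le n}|\nabla^iw|\Big\|_{L^p(G)}.\tag{W}
$$

The function on the right is at most $C(1+\delta^{a-\sigma})$. This lies in $L^p(G)$ because $a-\sigma>-1/p$. Finally, $B^{\sigma,p}(G)$ embeds in $Y^t$ because $\sigma>t+1/p$. ∎

### Step 1: regularity

Let $\gamma>0$, $f\in C^{k-1+\alpha}(\Gamma)$ and $w=T_\gamma f$. By Lemma 1,

$$
\partial_\nu w=\gamma^{-1}([w]-f)
$$

is bounded, so $w\in C^\alpha(\overline G)$ by (N$_0$). The same identity and (N), applied successively with $m=1,\dots,k$, give $w\in C^{k+\alpha}(\overline G)$.

By (7), $u^\gamma\in C^{k+\alpha}(\overline G)$. For $\gamma=0$ this follows directly from (6) and (D). Lemma 2 now proves (i).

### Step 2: the coefficients

Define

$$
v_0=u^0,\qquad v_l=T_0(\partial_\nu v_{l-1})\quad(1\le l\le k-1).
$$

By induction, Lemma 1 and (D) show that $v_l$ is well defined and belongs to $C^{k-l+\alpha}(\overline G)$. Lemma 2 gives $v_l\in Y^{s-l}$ for $k<s<k+\alpha$. The functions $v_l$ do not depend on $\alpha$, $s$, $p$ or $U$.

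### Step 3: the remainders

For $0<\gamma\le1$ and $0\le K\le k-1$, put

$$
r_K=\gamma^{-K}\Big(u^\gamma-\sum_{l=0}^K\gamma^lv_l\Big)\in\mathcal H,\qquad r_{-1}=\gamma u^\gamma .
$$

Then $r_{K-1}=\gamma(r_K+v_K)$. Since $[u^\gamma]=\gamma\partial_\nu u^\gamma$, $[v_0]=0$ and $[v_l]=\partial_\nu v_{l-1}$, we obtain

$$
[r_K]=\partial_\nu r_{K-1}=\gamma\,(\partial_\nu r_K+\partial_\nu v_K).\tag{9}
$$

In particular,

$$
r_K=\gamma\,T_\gamma(\partial_\nu v_K).\tag{10}
$$

Each $\partial_\nu v_K$ is bounded. So (6), followed by (9), gives

$$
\|r_K\|_0\le C\gamma,\qquad|\partial_\nu r_K|_0\le C.\tag{11}
$$

### Step 4: descending induction

Fix $\beta\in(\alpha,1)$. By (11) and (N$_0$), $\|r_{k-1}\|_\beta\le C$. Interpolation then gives

$$
\|r_{k-1}\|_\alpha\le C\gamma^{1-\alpha/\beta}\longrightarrow0 .
$$

For $1\le K\le k-1$, the first equality in (9), together with (N) and (11), gives

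$$
\|r_{K-1}\|_{k-K+\alpha}\le C\big(\|r_K\|_{k-1-K+\alpha}+\gamma\big).\tag{12}
$$

Hence $\|r_K\|_{k-1-K+\alpha}\to0$ for $K=k-1,k-2,\dots,0$.

If $k<s<k+\alpha$, then $0<s-1-K<k-1-K+\alpha$. Lemma 2 gives $r_K\to0$ in $Y^{s-1-K}$, which is the expansion in (ii).

The expansion determines the coefficients successively on $G$. Every component of $\Omega$ meets $G$, so by analyticity they are determined on $\Omega$. This proves uniqueness and completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

We only need to improve the starting point of the induction. We use one more classical fact: (D) also holds for $m=0$ [GH].

**Lemma 3.** *Let $\Gamma$ be $C^{1,\alpha}$ with $0<\alpha<1$. Then $\|T_\gamma g\|_\alpha\le C|g|_\alpha$ for all $g\in C^\alpha(\Gamma)$ and $0<\gamma\le1$.*

*Proof.* Let $f\in C^\alpha(\Gamma)$ and $w=T_\gamma f$. By Step 1 above, $w\in C^{1+\alpha}(\overline G)$, and (N) gives

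$$
\gamma\|w\|_{1+\alpha}\le C(\|w\|_\alpha+|f|_\alpha).
$$

Interpolation and Young's inequality give $\|w\|_\alpha\le\eta\|w\|_{1+\alpha}+C\eta^{-\alpha}\|w\|_0$ for all $\eta>0$. Take $\eta$ to be a small fixed multiple of $\gamma$, absorb $\|w\|_\alpha$, and use (6). We get

$$
\|T_\gamma f\|_\alpha\le C\big(|f|_\alpha+\gamma^{-\alpha}|f|_0\big).\tag{13}
$$

Now let $|g|_\alpha\le1$. Extend $g$ to $C^\alpha(\mathbb R^d)$ and mollify at scale $\gamma$. The result $g_\gamma$ satisfies

$$
|g-g_\gamma|_0\le C\gamma^\alpha,\qquad|g_\gamma|_\alpha\le C,\qquad|g_\gamma|_{1+\alpha}\le C\gamma^{-1}.
$$

Put $z=T_0g_\gamma$. By (6) and (D), $\|z\|_\alpha\le C$ and $\|z\|_{1+\alpha}\le C\gamma^{-1}$. Interpolation gives $\|z\|_1\le C\gamma^{\alpha-1}$. By uniqueness in Lemma 1,

$$
T_\gamma g=z+T_\gamma f,\qquad\text{where }f=g-g_\gamma+\gamma\,\partial_\nu z .
$$

Here $|f|_\alpha\le C$ and $|f|_0\le C\gamma^\alpha$, so (13) finishes the proof. ∎

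*Proof of Theorem C.* By (10) and Lemma 3, $\|r_{k-1}\|_\alpha\le C\gamma$. Then (12) gives

$$
\|r_K\|_{k-1-K+\alpha}\le C\gamma\qquad(0\le K\le k-1).
$$

By (9), $\partial_\nu r_K=\gamma^{-1}[r_K]-\partial_\nu v_K$ is therefore bounded in $C^{k-1-K+\alpha}(\Gamma)$. So (N) gives

$$
\|r_K\|_{k-K+\alpha}\le C .
$$

Interpolating between these two bounds proves (2).

Finally, let $\Gamma$ be $C^{k,\theta}$ and $k<s<k+\theta$. Choose $0<\lambda<\alpha<\theta$ with $s<k+\alpha-\lambda$. By (2) and Lemma 2, $\|r_K\|_{Y^{s-K}}\le C\gamma^\lambda\to0$. ∎
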